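\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Private Private Information with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private private signals are informative about a state but independent of one another. He, Sandomirskiy, and Tamuz showed that two such signals about a binary state are Blackwell-Pareto optimal exactly when their belief distributions are conjugate, and asked for a characterization with more states. We give one for every finite state space, with no assumptions on the signals. For any number of signals, we show that the room for improvement and the failure of tomographic uniqueness agree up to a sharp factor smaller than four. We also determine exactly when optimality can be tested on finite configurations. As an application, we find all attributes that admit a dominant privacy-preserving recommendation.
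\end{abstract}

\section{Introduction}

Signals that must be independent of one another cannot all be very informative about the same state. \cite{HST}, henceforth HST, call such signals \emph{private private}. They study those that are \emph{Blackwell-Pareto optimal}: no signal can be improved while keeping independence and the quality of the others.

Consider an agency that knows whether a borrower will repay on time, repay late, or default. Its rating must be independent of the borrower's age, which is correlated with repayment. With only two outcomes, HST's theorem would identify a single best rating. With three, the agency must decide which distinctions to sacrifice. Which ratings waste no information?

HST prove that two signals about a binary state are optimal if and only if the distributions of the induced beliefs are \emph{conjugate}. For more signals or states, they show that optimal structures correspond to partitions of a cube that are determined by their projections. They leave open the description of these partitions, and single out the case of two signals and a non-binary state. This paper solves that case.

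\paragraph{Main Results.}
With $m$ states, a belief distribution $\mu_1$ has a conjugate $\mu_1^\rho$ for each random utility model $\rho$. Theorem~\ref{thm:conj} shows that $(\mu_1,\mu_2)$ is optimal if and only if the gap in value between $\mu_1^\rho$ and $\mu_2$ has infimum zero over $\rho$. If $\mu_1$ has finite support, this means simply that $\mu_2$ is a conjugate of $\mu_1$. For $m=2$ all conjugates coincide, and we recover HST's theorem.

Theorem~\ref{thm:quant} makes HST's correspondence quantitative, for any number of signals and states. The amount by which a signal can be improved is between $c_m>1/4$ and $1$ times the largest distance between partitions with the given projections. Both constants are sharp.

The test in Theorem~\ref{thm:conj} is an infimum, and one would prefer an identity like conjugacy, or a list of forbidden finite patterns. Theorem~\ref{thm:trade} shows that neither exists in general. Forbidden patterns describe exactly the \emph{closure} of the frontier. They characterize optimality when at most one signal takes infinitely many values, or when two do and the state is binary, and in no other case. Except with two signals and two states, the frontier is not even a countable union of closed sets.

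\paragraph{Applications.}
HST show that for a binary state one privacy-preserving recommendation dominates all others, and give a three-state example where none does. Theorem~\ref{thm:dom} finds the exact boundary. A dominant recommendation exists if and only if the realizations of the protected attribute that do not reveal the state either all induce the same belief, or all confine the state to the same pair.

\paragraph{More Related Literature.}
\cite{Lorentz} characterized planar sets of uniqueness. In higher dimensions, \cite{FLRS1,FLRS2} and \cite{Kemperman} studied additive sets and bad configurations, the binary versions of our scores and trades. The term trade comes from voting theory \citep{TZ}. \cite{FLRS1} noted that uniqueness is not closed under limits in three dimensions, so this phenomenon is known for a binary state. Its appearance with only two signals is new. \cite{Kellerer} characterized sets of uniqueness by limits of additive functions. Our duality step is in the spirit of his result and of the admissibility criterion of \cite{Stein}.

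Our conjugates use the inversion of random utility models \citep{HM}, which is an instance of semi-discrete optimal transport \citep{AHA}. Coupling distributions through a common reference measure is the multivariate comonotonicity of \cite{EGH}, who also study the value $V_\rho$ used below. \cite{CDG} relate this notion and its closure to efficient risk sharing. Testing feasibility by support functions is standard \citep{GK}.

\cite{YY} study extreme points of feasible belief quantiles for a binary state. \cite{AKS} show that extreme reduced forms of single-good auctions are induced by scores. There, only each bidder's own winning probability is prescribed. \cite{SY} characterize privacy-preserving signals that are undominated as signals about the state and the attribute together, and find a dominant signal for posterior means. \citet[Proposition~28.25]{Ercan} characterizes dominance when the signal is generated from the state alone. These settings do not cover the frontier considered here.

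\section{Model}

The state $\omega$ takes values in $\Omega=\{0,\ldots,m-1\}$, where $m\ge2$. A \emph{private private information structure}, or \emph{structure} for short, is a tuple $(\omega,s_1,\ldots,s_n)$ with $n\ge 2$ independent signals taking values in standard Borel spaces $S_i$. We write $s=(s_1,\ldots,s_n)$ and enlarge the probability space whenever convenient.

Signal $i$ induces the belief $q_i=\bP[\omega=\cdot\mid s_i]\in\Delta(\Omega)$, whose distribution is $\mu_i$. The point mass at $k$ is $\delta_k$, and $\|q-q'\|=\max_{B\subseteq\Omega}(q(B)-q'(B))$ is the total variation distance. A distribution $\nu$ \emph{dominates} $\mu$ if there is a \emph{martingale pair} for them: random beliefs $Q\sim\mu$ and $R\sim\nu$ with $\E[R\mid Q]=Q$. This is the Blackwell order.

\begin{definition}
A tuple $(\mu_1,\ldots,\mu_n)$ is \emph{feasible} if some structure induces it. It is \emph{Blackwell-Pareto optimal}, or simply \emph{optimal}, if it is feasible and no other feasible tuple dominates it in every coordinate. A structure is optimal if its tuple is.
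\end{definition}

The \emph{frontier} for a prior $p$ is the set of optimal tuples with mean $p$, in the weak topology. We use two facts from HST's appendix. Replacing each signal by its belief does not change the tuple, and the set of feasible tuples is compact.

\section{Blackwell-Pareto Optimality and Random-Utility Conjugates}

A \emph{noise} is the distribution $\rho$ of an integrable random vector $b\in\R^\Omega$ such that each difference $b_k-b_l$, $k\neq l$, has a density bounded by $1$. The bound is a normalization that keeps $\rho$ from collapsing to a point.

For every belief $q$ there are utilities $a_k(q)\in[-\infty,\infty)$ for which the choice
\[
T_q(b)=\argmax_{k\in\Omega}\,\big(a_k(q)+b_k\big)
\]
has distribution $q$, and $T_q$ is unique up to a null set (Lemma~\ref{lem:choice}). Draw $q\sim\mu$ and $b\sim\rho$ independently and set $\omega=T_q(b)$. Then $(\omega,q,b)$ is a structure. The first signal induces the belief $q$, and the second induces
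\[
r_\mu(b)=\int\delta_{T_q(b)}\,\mathrm d\mu(q).
\]

\begin{definition}
The \emph{$\rho$-conjugate} of $\mu$ is the distribution $\mu^\rho$ of $r_\mu(b)$, where $b\sim\rho$.
\end{definition}

The \emph{value} $V_\rho(\mu)$ is the supremum of $\E\langle b,q\rangle$ over all couplings of $b\sim\rho$ and $q\sim\mu$.

\begin{theorem}\label{thm:conj}
Let $\mu_1$ and $\mu_2$ be any distributions on $\Delta(\Omega)$.
\begin{enumerate}
\item[(i)] The pair $(\mu_1,\mu_2)$ is Blackwell-Pareto optimal if and only if
\begin{equation}\label{eq:test}
\inf_{\rho}\,\big[V_\rho(\mu_1^\rho)-V_\rho(\mu_2)\big]=0,
\end{equation}
where $\rho$ ranges over noises. The infimum is $-\infty$ if the pair is infeasible, and positive if it is feasible but not optimal.
\item[(ii)] The pair $(\mu_1,\mu_1^\rho)$ is optimal for every noise $\rho$. If $(\mu_1,\mu_2)$ is optimal, then $\mu_2$ is a weak limit of conjugates of $\mu_1$.
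\item[(iii)] If $\mu_1$ has finite support, then $(\mu_1,\mu_2)$ is optimal if and only if $\mu_2$ is a conjugate of $\mu_1$.
\end{enumerate}
\end{theorem}

To see the idea, attach $b$ to the second signal. Given the first signal, the choice $T_{q_1}(b)$ maximizes the expectation of $b_\omega$, so the gap in \eqref{eq:test} is nonnegative for feasible pairs. Near-ties are rare under a noise. A small gap therefore forces the state to be close to $T_{q_1}(b)$ in every structure with these belief distributions, which leaves little room for improvement. The converse rests on the duality in \S\ref{sec:quant}. All proofs are in the Appendix.

For $m=2$, let $F$ be the distribution function of $q(1)$ under $\mu$, and let $U$ be the quantile of $b_1-b_0$. Then $T_q(b)=1$ exactly when $U>1-q(1)$. Hence $r_\mu(b)(1)=1-F(1-U)$, which has distribution function $1-F^{-1}(1-x)$ for every $\rho$. Part~(ii) thus contains HST's Theorem~1. With more states, the conjugate essentially determines the noise.

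\begin{proposition}\label{prop:ident}
Let $m\ge3$, let $\mu$ have full support, and let the noises $\rho,\tilde\rho$ have positive densities on $\R^\Omega$. Then $\mu^\rho=\mu^{\tilde\rho}$ if and only if the two distributions of $(b_k-b_0)_{k\ne0}$ agree up to a translation and a positive scalar factor.
\end{proposition}

Independent Gumbel coordinates give $a_k(q)=\log q(k)$. This is the construction that \cite{LEG} use to maximize mutual information approximately. By Theorem~\ref{thm:conj}, it lies exactly on the frontier.

Limits cannot be avoided in part~(ii).

\begin{example}\label{ex:lex}
Let $s_i=(x_i,y_i)$ be uniform on $[0,1]^2$. Set $\omega=2$ if $x_1>x_2$. Otherwise set $\omega=1$ if $y_1>y_2$ and $\omega=0$ if not. This structure is optimal, but $\mu_2$ is not a conjugate of $\mu_1$.
\end{example}

Nor is every limit of conjugates optimal, as Example~\ref{ex:veto} will show. Condition~\eqref{eq:test} selects exactly the right limits.

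\section{Blackwell-Pareto Optimality and Approximate Uniqueness}\label{sec:quant}

We now allow any number of signals and attach three quantities to a structure.

The first is the room for improving signal $i$. Let $G_i$ be the supremum of $\E\|R-Q\|$ over all feasible tuples $(\nu_1,\ldots,\nu_n)$ that dominate $(\mu_1,\ldots,\mu_n)$ and all martingale pairs $Q\sim\mu_i$, $R\sim\nu_i$. A martingale pair with equal marginals has $Q=R$, so the structure is optimal exactly when every $G_i$ vanishes.

The second measures the failure of uniqueness. Call a random state $\omega'$ a \emph{substitute} if $\bP[\omega'=\cdot\mid s_i]=q_i$ for every $i$. In particular, $\omega$ is one. Let
\[
D=\sup\big\{\bP[\omega'\ne\omega'']:\ \omega',\omega''\text{ are substitutes}\big\}.
\]
If $s$ is uniform on $[0,1]^n$ and $\omega$ is given by a partition, then $D$ is the diameter of the set of partitions with the same projections.\footnote{For independent nonatomic signals, any finitely valued random variable can be replaced by a function of the signals with the same conditional distribution given each signal \citep{CHLS}. Apply this to $(\omega',\omega'')$. Our proofs do not use this interpretation.}

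The third measures how well an additive formula predicts the state. A \emph{score} is a function $u(s,k)=\sum_i u_i(s_i,k)$ with each $u_i$ bounded and measurable. Define its \emph{margin} $M_u$ and the least \emph{hinge loss} \citep{CS} by
\[
M_u=u(s,\omega)-\max_{k\ne\omega}u(s,k),\qquad L=\inf_u\E\big[(1-M_u)_+\big].
\]

\begin{theorem}\label{thm:quant}
For every structure and every signal $i$,
\[
c_m D\le G_i\le L\le D,\qquad\text{where}\quad c_m=\frac{\lfloor m^2/4\rfloor}{m(m-1)}>\frac14 .
\]
For every $n$ and $m$, the constant in each inequality is best possible. In particular, optimality is equivalent to $D=0$ and to $L=0$.
\end{theorem}

The equivalence with $D=0$ is HST's Theorem~2, together with its extension to $m$ states. Our lower bound refines their method of improving a structure. We let a coin choose between two substitutes, with heads favoring a fixed half of the states, and add the coin to signal $i$.

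The theorem gives a test for $n$ signals that uses only the belief distributions. Write $u_i(q_i)$ for the vector $u_i(q_i,\cdot)$.

\begin{corollary}\label{cor:logit}
Let $q_i\sim\mu_i$ be independent. The tuple $(\mu_1,\ldots,\mu_n)$ is optimal if and only if
\[
\inf_u\ \E\Big[\log\sum_{k}\exp\Big(\sum_i u_i(q_i,k)\Big)-\sum_i\langle u_i(q_i),q_i\rangle\Big]=0 .
\]
\end{corollary}

\section{Blackwell-Pareto Optimality and Trades}

Two copies of $\omega$ that are independent given $s$ are substitutes. So an optimal structure has $\omega=f(s)$ for some function $f$. Can optimality be decided by inspecting $f$ at finitely many points at a time?

\begin{definition}
A \emph{trade} is a nonempty finite list of signal profiles $x^t$, possibly repeated, with new states $k^t\neq f(x^t)$, such that for every $i$ and $y\in S_i$ the multisets $\{k^t:x_i^t=y\}$ and $\{f(x^t):x^t_i=y\}$ are equal. A structure is \emph{trade-free} if $\omega=f(s)$ and, for every $N$, the grid formed by $N$ independent draws of each signal almost surely contains no trade.
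\end{definition}

The simplest trade reverses a $2\times2$ checkerboard. With two signals and two states, the absence of checkerboards is Lorentz's condition, and it characterizes optimality. With three states, excluding all trades is not enough.

\begin{example}\label{ex:veto}
Each of two agents observes a uniformly random ranking of three states and an independent priority, uniform on $[0,1]$. Agent~2 vetoes her last-ranked state. The agent with the higher priority then picks her preferred state from the remaining two. This structure is trade-free but not optimal.
\end{example}

The improvement is an infinite chain of exchanges. The imbalance left by each exchange is repaired by one of half the size at higher priorities.

\begin{theorem}\label{thm:trade}
Fix $n$, $m$, and a prior with full support.
\begin{enumerate}
\item[(i)] Every optimal structure is trade-free. A tuple is in the closure of the frontier if and only if a trade-free structure induces it. For $n=2$, this holds if and only if $\mu_2$ is a weak limit of conjugates of $\mu_1$.
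\item[(ii)] Let $0\le n_\infty\le n$. The trade-free structures in which at most $n_\infty$ signals take infinitely many values are all optimal if and only if $n_\infty\le1$ or $n_\infty=m=2$.
\item[(iii)] Unless $n=m=2$, non-optimal tuples are dense in the closure of the frontier, and the frontier is not a countable union of closed sets.
\end{enumerate}
\end{theorem}

Any family of continuous equations or weak inequalities defines a closed set. So, except when $n=m=2$, no such family describes the frontier, even locally.

On the positive side, part~(ii) extends Lorentz's theorem to any number of additional finitely valued signals. HST show that, for a binary state, monotonicity up to equivalence is necessary for optimality. It is also sufficient if there are three signals and one is binary.

\begin{corollary}\label{cor:three}
Suppose that a binary state is a nondecreasing function of three independent real signals, one of which takes two values. Then the structure is optimal.
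\end{corollary}

For finitely valued signals, optimality is the solvability of the linear system $M_u>0$ (Lemma~\ref{lem:finite}). Already with two signals and three states, this system can encode any other.

\begin{proposition}\label{prop:univ}
From any matrix $A$ with entries in $\{0,\pm1\}$ and no zero row, one can construct in polynomial time a finite table $f\colon S_1\times S_2\to\{0,1,2\}$ with the following property. For independent signals with full support, the structure $\omega=f(s_1,s_2)$ is optimal if and only if $Az>0$ has a solution.
\end{proposition}

The system $M_u>0$ has this form, so testing a finite table with any number of signals and states reduces to testing one with two signals and three states. This parallels the universality theorem of \cite{DLO}. Their construction can force cells to be empty, which independence does not allow.

\section{Application to Dominant Recommendations}

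Fix the joint distribution of the state and a protected attribute $s_1$. A \emph{privacy-preserving recommendation} is a signal $s_2$ independent of $s_1$. It is \emph{dominant} if it Blackwell dominates every other such signal.

\begin{theorem}\label{thm:dom}
Let $\Gamma$ be the support of $\mu_1$ with the vertices of $\Delta(\Omega)$ removed. A dominant privacy-preserving recommendation exists if and only if $\Gamma$ has at most one point or lies in one edge of $\Delta(\Omega)$.
\end{theorem}

For $m=2$ the simplex is an edge, which gives the existence statement in HST's Theorem~4. For $m\ge3$, an attribute that is correlated with the state and rules out no state never admits a dominant recommendation.

The proof also describes the undominated recommendations for an attribute that takes two values, with beliefs $q$ and $q'$. Given a pair $(\kappa,\kappa')$ of random states, draw an arc $k\to l$ whenever $k\ne l$ and $\bP[\kappa=k,\kappa'=l]>0$. Call the pair \emph{acyclic} if there is no directed cycle. Up to equivalence, the undominated recommendations are the acyclic pairs with $\kappa\sim q$ and $\kappa'\sim q'$. Such a recommendation announces that the state is $\kappa$ if the attribute has its first value and $\kappa'$ otherwise.

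\newpage
\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

\section{Omitted Proofs}

Theorem~\ref{thm:quant} is proved first, because the other results use it.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:acyclic}
If $(\kappa,\kappa')$ is acyclic with $\kappa\sim q$ and $\kappa'\sim q'$, then $\bP[\kappa\ne\kappa']\le(m-1)\|q-q'\|$.
\end{lemma}
\begin{proof}
Choose a bijection $d\colon\Omega\to\{0,\ldots,m-1\}$ that increases along arcs. Then $\bP[\kappa\neq\kappa']\le\E[d(\kappa')-d(\kappa)]\le(m-1)\|q-q'\|$.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $\rho$ be a noise and $b\sim\rho$. For every belief $q$ there is $a\in[-\infty,\infty)^\Omega$ such that $T_q(b)=\argmax_k(a_k+b_k)$ has distribution $q$. For any such $a$, and any $\kappa\sim q$ jointly distributed with $b$,
\begin{equation}\label{eq:gap}
\E\big[b_{T_q(b)}-b_\kappa\big]\ge\frac{\bP[\kappa\ne T_q(b)]^2}{2m^2}.
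\end{equation}
If $a'$ corresponds to $q'$, then every arc $k\to l$ of $(T_q(b),T_{q'}(b))$ satisfies
\begin{equation}\label{eq:arc}
a'_l-a_l>a'_k-a_k .
\end{equation}
\end{lemma}
\begin{proof}
Set $a_k=-\infty$ outside the support of $q$. On the remaining coordinates, minimize $\E\max_k(a_k+b_k)-\langle a,q\rangle$. This function is unchanged when a constant is added to $a$, and tends to infinity with $\max a-\min a$. So it has a minimizer. Ties have probability zero, so the function is differentiable, and its gradient is the distribution of the maximizing state minus $q$. This proves existence.

Let $g$ be the difference between the two largest values of $a_k+b_k$. The density bound gives $\bP[g\le t]\le m^2t$. Put $\varepsilon=\bP[\kappa\ne T_q(b)]$. Since $\E a_\kappa=\E a_{T_q(b)}$, the left side of \eqref{eq:gap} is at least
\[
\E\big[g\one_{\kappa\ne T_q(b)}\big]\ge\int_0^\infty(\varepsilon-m^2t)_+\,\mathrm dt=\frac{\varepsilon^2}{2m^2}.
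\]

An arc $k\to l$ gives a vector $b$ with $a_k+b_k>a_l+b_l$ and $a'_l+b_l>a'_k+b_k$. As $a_k$ and $a'_l$ are finite, \eqref{eq:arc} follows in the extended reals.
\end{proof}

By \eqref{eq:gap}, $T_q$ does not depend on the choice of $a$, up to a null set. By \eqref{eq:arc}, the pair $(T_q(b),T_{q'}(b))$ is acyclic, so
\begin{equation}\label{eq:lip}
\bP[T_q(b)\ne T_{q'}(b)]\le(m-1)\|q-q'\|.
\end{equation}
In particular, $q\mapsto T_q$ is continuous in probability and has a version that is jointly measurable in $(q,b)$. We use such a version.

We need the minimax theorem of \cite{Fan} in the following form. Let $\Lambda(h,u)$ be real-valued and affine in each variable on a product of convex sets. If $h$ ranges over a compact set and $\Lambda$ is continuous in $h$, then $\sup_h\inf_u\Lambda=\inf_u\sup_h\Lambda$.

\begin{lemma}\label{lem:sep}
If $(\mu_1,\ldots,\mu_n)$ is infeasible and $q_i\sim\mu_i$ are independent, then some score satisfies $\E\max_k\sum_iu_i(q_i,k)<\sum_i\E\langle u_i(q_i),q_i\rangle$.
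\end{lemma}
\begin{proof}
Let $h$ range over the $\Delta(\Omega)$-valued functions of $(q_1,\ldots,q_n)$, a weak$^*$ compact convex set. Put $\Lambda(h,u)=\sum_i\E\langle u_i(q_i),h-q_i\rangle$. By infeasibility, no $h$ has $\E[h\mid q_i]=q_i$ for all $i$. So $\inf_u\Lambda=-\infty$ for every $h$, and hence $\inf_u\sup_h\Lambda=-\infty$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:quant} and Corollary~\ref{cor:logit}}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
\emph{Step 1: $L\le D$.} Let $h$ range over the $\Delta(\Omega)$-valued functions of $(\omega,s)$. View $h$ as the conditional distribution of a random state $\omega'$, and put
\[
\Lambda(h,u)=\bP[\omega'\ne\omega]+\E\big[u(s,\omega')-u(s,\omega)\big].
\]
The supremum over $h$ is $\E(1-M_u)_+$. The infimum over $u$ is $\bP[\omega'\neq\omega]$ if $\omega'$ is a substitute, and $-\infty$ otherwise. By the minimax theorem,
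\begin{equation}\label{eq:dual}
L=\sup\big\{\bP[\omega'\ne\omega]:\ \omega'\text{ is a substitute}\big\}\le D.
\end{equation}

\emph{Step 2: $G_i\le L$.} Take a feasible dominating tuple $(\nu_j)$ and a martingale pair for each $(\mu_j,\nu_j)$. Given $(\omega,s)$, draw $R_1,\ldots,R_n$ independently, drawing $R_j$ from the $j$th pair conditional on its first component being $q_j$. The pairs $(s_j,R_j)$ are independent, $R_j\sim\nu_j$, and $\E[R_j\mid s_j]=q_j$.

Since $(\nu_j)$ is feasible, we can draw $\omega'$ using only $R_1,\ldots,R_n$ and fresh randomness so that $\bP[\omega'=\cdot\mid s_j,R_j]=R_j$ for all $j$. Then $\omega'$ is a substitute. Also $\bP[\omega=\cdot\mid s_i,R_i]=q_i$. Therefore $\E\|R_i-q_i\|\le\bP[\omega'\ne\omega]\le L$.

\emph{Step 3: $c_mD\le G_i$.} Let $\omega',\omega''$ be substitutes. A uniformly random set of $\lfloor m/2\rfloor$ states separates any two given states with probability $2c_m$. So there is a set $B$ such that the event $C$ that exactly one of $\omega',\omega''$ lies in $B$ has $\bP[C]\ge2c_m\bP[\omega'\ne\omega'']$.

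Toss an independent fair coin $\theta$. On $C$, let $\omega^*$ be the substitute that lies in $B$ after heads, and the other one after tails. Off $C$, let $\omega^*$ be $\omega'$ after heads and $\omega''$ after tails. Given $(s,\omega',\omega'')$, each substitute is used with probability $1/2$, so $\omega^*$ is a substitute.

Take $\omega^*$ as the state and add $\theta$ to signal $i$. The signals remain independent and the other beliefs are unchanged. The new belief $R$ satisfies $\E[R\mid s_i]=q_i$ and $|R(B)-q_i(B)|=\frac12\bP[C\mid s_i]$. Thus $G_i\ge\frac12\bP[C]\ge c_m\bP[\omega'\ne\omega'']$.

\emph{Step 4: sharpness.} Let $s_2$ be a uniformly random two-element subset of $\Omega$, let $\omega$ be uniform on $s_2$, and let all other signals be constant. The other element of $s_2$ is a substitute, so $D=1$. In the construction of Step~2, $\omega'\in s_2$, and $R_1$ is independent of $s_2$. Hence for every $B$,
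\[
R_1(B)\le\bP[s_2\cap B\ne\emptyset]=q_1(B)+\frac{|B|(m-|B|)}{m(m-1)} .
\]
So $G_1=c_mD$.

Next let all signals be constant, with a prior $p$ such that $p(0)=1-\varepsilon$. Then $D\le2\varepsilon$. Letting signal $i$ reveal the state gives $G_i\ge\sum_kp(k)(1-p(k))\ge2\varepsilon(1-\varepsilon)$. As $\varepsilon\to0$, the ratios $G_i/L$ and $L/D$ tend to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logit}]
For an infeasible tuple, large multiples of the score in Lemma~\ref{lem:sep} show that the infimum is $-\infty$. For a feasible tuple, take a structure whose signals are the beliefs. The expectation then equals
\[
\E\log\Big(1+\sum_{k\ne\omega}e^{u(s,k)-u(s,\omega)}\Big).
\]
Since $\log(1+e^{-t})\ge\frac12(1-t)_+$, this is at least $L/2$. For the score $Ku$ with $K>0$, it is at most $me^{-K}+K\,\E(1-M_u)_+$. So the infimum vanishes exactly when $L=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conj}}

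\begin{proof}
Let $W_\rho=\E[b_{T_{q_1}(b)}]$ for independent $q_1\sim\mu_1$ and $b\sim\rho$. Then
\[
W_\rho=\E\langle b,r_{\mu_1}(b)\rangle\le V_\rho(\mu_1^\rho).
\]

\emph{Lower bound.} Suppose that $(\mu_1,\mu_2)$ is feasible. Take a structure $(\omega,q_1,q_2)$ inducing it, a substitute $\omega'$, and any coupling of $\rho$ with $\mu_2$. Draw $b$ from this coupling given $q_2$, conditionally independently of everything else. Then $b$ is independent of $q_1$, and $\E b_\kappa=\E\langle b,q_2\rangle$ for $\kappa\in\{\omega,\omega'\}$. Apply \eqref{eq:gap} conditionally on $q_1$, and then Jensen's inequality:
\begin{equation}\label{eq:close}
W_\rho-\E\langle b,q_2\rangle\ge\frac{\bP[\kappa\ne T_{q_1}(b)]^2}{2m^2}.
\end{equation}
For one of the two choices of $\kappa$, the probability on the right is at least $\frac12\bP[\omega\ne\omega']$. By \eqref{eq:dual},
\begin{equation}\label{eq:lower}
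W_\rho-V_\rho(\mu_2)\ge\frac{L^2}{8m^2}.
\end{equation}
For the feasible pair $(\mu_1,\mu_1^\rho)$, this forces $W_\rho=V_\rho(\mu_1^\rho)$ and $L=0$. So every such pair is optimal, and the left side of \eqref{eq:lower} is the gap in \eqref{eq:test}.

\emph{Upper bound.} Let $\mu_2$ be arbitrary, and let $u$ be a score on independent beliefs $q_1,q_2$. Let $\xi$ be uniform on $[0,1]^\Omega$ and independent of everything else. The distribution $\rho$ of $b=u_2(q_2)+\xi$ is a noise. Given $q_1$, the choice $T_{q_1}(b)$ has distribution $q_1$, so
\[
W_\rho\le\E\max_k\big(u_1(q_1,k)+b_k\big)-\E\langle u_1(q_1),q_1\rangle .
\]
Consequently,
\begin{align}
W_\rho-V_\rho(\mu_2)&\le W_\rho-\E\langle b,q_2\rangle\notag\\
&\le\E\max_k\big(u(q_1,q_2,k)+\xi_k\big)-\sum_{i=1}^2\E\langle u_i(q_i),q_i\rangle-\frac12 .\label{eq:upper}
\end{align}
If the pair is infeasible, large multiples of the score in Lemma~\ref{lem:sep} send the last expression to $-\infty$. If it is feasible, that expression equals
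\[
\E\max_k\big(u(q_1,q_2,k)-u(q_1,q_2,\omega)+\xi_k-\xi_\omega\big)\le\E(1-M_u)_+ .
\]
For a feasible pair, the infimum in \eqref{eq:test} therefore lies between $L^2/(8m^2)$ and $L$. With Theorem~\ref{thm:quant}, this proves (i).

\emph{Approximation.} Let the pair be optimal, and keep $b=u_2(q_2)+\xi$. Given $(q_2,b)$, the state $\omega$ has distribution $q_2$ and $T_{q_1}(b)$ has distribution $r_{\mu_1}(b)$. By \eqref{eq:close} and \eqref{eq:upper},
\begin{equation}\label{eq:approx}
\E\|q_2-r_{\mu_1}(b)\|\le\bP[\omega\ne T_{q_1}(b)]\le m\sqrt{2\,\E(1-M_u)_+}.
\end{equation}
Since $L=0$, this completes (ii).

Finally, suppose also that $\mu_1$ has finite support. We have $\omega=f(q_1,q_2)$, so $q_2=\sum_q\mu_1(\{q\})\delta_{f(q,q_2)}$ takes finitely many values. A score with small enough hinge loss then has a positive margin at every profile, and a multiple of it has zero loss. By \eqref{eq:approx}, $\mu_2$ is a conjugate of $\mu_1$. This proves (iii).
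\end{proof}

\subsection{Proofs of Proposition~\ref{prop:ident} and Example~\ref{ex:lex}}

Let $\pi^\rho_{q,q'}$ be the distribution of $(T_q(b),T_{q'}(b))$. By \eqref{eq:lip}, it is continuous in $(q,q')$.

\begin{lemma}\label{lem:pairs}
Suppose that $\omega=f(s_1,s_2)$ induces $(\mu,\mu^\rho)$. For almost every two realizations $x,x'$ of $s_1$, with beliefs $q,q'$, the pair $(f(x,s_2),f(x',s_2))$ has distribution $\pi^\rho_{q,q'}$. In particular, if $\mu^\rho=\mu^{\tilde\rho}$, then $\pi^\rho_{q,q'}=\pi^{\tilde\rho}_{q,q'}$ for all $q,q'$ in the support of $\mu$.
\end{lemma}
\begin{proof}
Take any two structures inducing $(\mu,\mu^\rho)$ and replace their signals by the beliefs. They can then be realized with the same signals, and their states are substitutes. Since $D=0$, there is a single function $g$ with $\omega=g(q_1,q_2)$ in every structure inducing this pair. Both distributions in the first claim are therefore that of $(g(q,q_2),g(q',q_2))$. The second claim follows by continuity.
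\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
Choices depend only on the differences $b_k-b_0$, and a translation or rescaling can be absorbed into $a$. This gives sufficiency.

For necessity, let a noise have a positive density and let $a,a'\in\R^\Omega$. If \eqref{eq:arc} holds, then the set of $b$ at which $a$ selects $k$ and $a'$ selects $l$ has nonempty interior. So \eqref{eq:arc} is equivalent to the presence of the arc $k\to l$. With Lemma~\ref{lem:choice}, this shows that $a\mapsto q$ is a bijection from $\R^\Omega$ modulo constants to the open simplex.

Let $a$ and $\tilde a$ produce the same belief under $\rho$ and $\tilde\rho$. By Lemma~\ref{lem:pairs}, the two noises give the same arcs. Hence $\tilde a_l-\tilde a_k=\phi_{kl}(a_l-a_k)$ for strictly increasing functions $\phi_{kl}$ on $\R$. For distinct $j,k,l$ these satisfy $\phi_{jl}(x+y)=\phi_{jk}(x)+\phi_{kl}(y)$. Monotone solutions of this Pexider equation are affine with a common slope. So $\tilde a=\lambda a+c$ modulo constants, with $\lambda>0$. The probability of choosing state $0$ is the distribution function of $(b_k-b_0)_{k\neq0}$ at $(a_0-a_k)_{k\neq 0}$. Equating it for the two noises proves the claim.
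\end{proof}

\begin{proof}[Proof for Example~\ref{ex:lex}]
Any substitute satisfies $\E[(x_1-x_2)(\one_{\omega=2}-\one_{\omega'=2})]=0$. The integrand is nonnegative, so $\omega'=2$ exactly when $\omega=2$. The same argument applied to $(y_1-y_2)(\one_{\omega=1}-\one_{\omega'=1})$ then gives $\omega'=\omega$. Thus the structure is optimal.

Suppose that $\mu_2=\mu_1^\rho$. For $(x,y)\in(0,1)^2$, let $a(x,y)\in\R^3$ correspond to the belief induced by $s_1=(x,y)$. By continuity, the first conclusion of Lemma~\ref{lem:pairs} holds for every two points $(x,y),(x',y')$ of the open square.

If $x<x'$, there are arcs $0\to2$ and $1\to2$. By \eqref{eq:arc}, both $a_2-a_0$ and $a_2-a_1$ are larger at $(x',y')$ than at $(x,y)$, whatever $y$ and $y'$ are. The line contains only countably many disjoint open intervals, so for all but countably many $x$, neither difference depends on $y$. But if $x=x'$ and $y<y'$, there is an arc $0\to1$. So $a_1-a_0$ strictly increases in $y$, a contradiction.
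\end{proof}

\subsection{Proof of Theorem~\ref{thm:trade}}

\begin{lemma}\label{lem:finite}
A finite grid contains no trade if and only if some score has a positive margin at all its points. In that case, any independent signals on the grid give an optimal structure.
\end{lemma}
\begin{proof}
By Gordan's alternative, the inequalities $u(x,f(x))-u(x,k)>0$, for $k\ne f(x)$, have no solution exactly when a nontrivial nonnegative combination of their left sides vanishes identically. The weights can be taken to be integers, and such a combination is a trade. If a solution exists, a multiple of it has zero hinge loss.
\end{proof}

\begin{lemma}\label{lem:rows}
In a trade-free structure, for each $i$ and almost all $y,y'\in S_i$, the pair $(f(y,s_{-i}),f(y',s_{-i}))$ is acyclic.
\end{lemma}
\begin{proof}
Otherwise, with positive probability, a random grid contains $y,y'$ and profiles $z^1,\ldots,z^d$ of the other signals such that the arcs $f(y,z^t)\to f(y',z^t)$ form a cycle. Exchanging the states at $(y,z^t)$ and $(y',z^t)$ for every $t$ is a trade.
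\end{proof}

We will need to \emph{correct the prior} of a structure from a nearby $p'$ to the given full-support prior $p$. To do so, add realizations $*_k$ of the first signal with $f(*_k,\cdot)=k$. Their total probability can tend to zero as $p'\to p$, so the belief distributions change little. No trade can involve $*_k$, since all its old states would be $k$ and none of its new ones would. So the correction preserves trade-freeness.

\begin{proof}[Proof of part (i)]
In an optimal structure, $\bP[M_u\le0]\le\E(1-M_u)_+$ can be made arbitrarily small. By Lemma~\ref{lem:finite}, a random grid contains a trade with probability at most $N^n\bP[M_u\le0]$. So the structure is trade-free.

Now take a trade-free structure, and replace the distribution of each signal by the empirical distribution of $N$ draws. The result is almost surely optimal, by Lemma~\ref{lem:finite}. Given a drawn value of $s_i$, each coordinate of its new belief has the old one as its mean and has variance $O(1/N)$. Hence the new tuples converge in probability to the original one. After correcting priors, we see that the original tuple is a limit of finitely supported tuples on the frontier.

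Conversely, let optimal tuples $(\mu_i^N)$ converge to $(\mu_i)$. By Skorokhod's theorem, there are maps $q_i^N,q_i\colon[0,1]\to\Delta(\Omega)$ with these distributions such that $q_i^N\to q_i$ almost everywhere. In an optimal structure, the state is a function of the beliefs. So there are functions $f_N\colon[0,1]^n\to\Omega$ that induce the beliefs $q_i^N$ under uniform signals. They are optimal, hence trade-free.

Let $s_i'$ be drawn uniformly from the dyadic interval of length $2^{-j}$ containing $s_i$, independently across $i$. Changing one coordinate at a time and using Lemmas~\ref{lem:acyclic} and~\ref{lem:rows}, we get
\[
\bP[f_N(s)\ne f_N(s')]\le(m-1)\sum_i\E\|q_i^N(s_i)-q_i^N(s'_i)\| .
\]
The right side tends to zero as $N\to\infty$ and then $j\to\infty$. The left side bounds the $L^1$ distance from $\delta_{f_N}$ to its average over dyadic cubes of side $2^{-j}$. For fixed $j$, these averages lie in a bounded finite-dimensional set. So the sequence $\delta_{f_N}$ is totally bounded in $L^1$, and a subsequence converges to $\delta_f$ for some $f$. This $f$ induces the beliefs $q_i$. It is trade-free, because on a random grid of fixed size it agrees with $f_N$ with probability tending to one along the subsequence.

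Finally, let $n=2$. Limits of conjugates give pairs in the closure, by Theorem~\ref{thm:conj}(ii). Conversely, we have shown that a pair in the closure is a limit of finitely supported optimal pairs. By Theorem~\ref{thm:conj}(iii), these have the form $(\mu_1^N,(\mu_1^N)^{\rho_N})$. Couple $Q^N\sim\mu_1^N$ and $Q\sim\mu_1$ so that $\E\|Q^N-Q\|\to0$. For $b\sim\rho_N$, inequality \eqref{eq:lip} gives
\[
\E\|r_{\mu_1^N}(b)-r_{\mu_1}(b)\|\le(m-1)\E\|Q^N-Q\|.
\]
Hence $\mu_1^{\rho_N}\to\mu_2$.
\end{proof}

\begin{proof}[Proof of sufficiency in part (ii)]
Discard the zero-probability realizations of finitely valued signals. Suppose first that only $s_1$ can take infinitely many values. Group its realizations by the function $f(s_1,\cdot)$. There are finitely many groups, and we discard the null ones. The resulting finite table appears in a large random grid with positive probability, so it has no trade. Lemma~\ref{lem:finite} applies.

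Now let $m=2$, and suppose that $z=(s_3,\ldots,s_n)$ takes finitely many values. Assume that the structure is trade-free but has a substitute with $\bP[\omega'\ne\omega]>0$. We will find a trade.

\emph{Boxes.} Adding an independent uniform variable to $s_1$ affects neither assumption. So we may suppose that $q_1(1)$ is a nonincreasing function of a uniformly distributed $U(s_1)$. By Lemma~\ref{lem:rows}, for almost all $x,x'$ with $U(x)<U(x')$ we have $f(x,\cdot)\ge f(x',\cdot)$ almost surely. After a change on a null set, it follows that
\[
f(x,y,z)=\one_{U(x)<\psi(y,z)},\qquad\text{where }\psi(y,z)=\E f(s_1,y,z).
\]
For rational $c$ and each $z$, consider the \emph{boxes}
\[
\{U<c\}\times\{\psi(\cdot,z)>c\}\times\{z\}\quad\text{and}\quad\{U>c\}\times\{\psi(\cdot,z)<c\}\times\{z\}.
\]
They cover almost every profile, and $f$ is constant on each. Enumerate them, and call the first two factors of a box its \emph{sides}. Call a point of $S_1\sqcup S_2$ \emph{good} if any two sides that contain it intersect in a set of positive probability. Almost every point is good.

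\emph{A stationary walk.} Regard a profile $(x,y,z)$ as a directed edge on $S_1\sqcup S_2$, going from $x$ to $y$ if $f=1$ and from $y$ to $x$ if $f=0$. Give it the integer vector \emph{label}
\[
\ell(x,y,z)=(2f(x,y,z)-1)\,(\one_{z_i=v})_{i\ge3,\,v\in S_i}.
\]
Let $\tau$ be the distribution of $s$ conditional on $\omega'\ne\omega$. We have $\E[\omega-\omega'\mid s_i]=0$ for all $i$. For $i=1,2$, this says that the head and the tail of an edge have the same distribution under $\tau$. For $i\ge3$, it says that $\ell$ has mean zero. Hence there is a stationary Markov sequence of edges $(e_t)_{t\in\Z}$ with marginal $\tau$, in which each edge starts where the previous one ends. Almost surely, all its edges lie in boxes and all its vertices are good.

\emph{Closed walks.} Among the boxes that the sequence visits, take the first in the enumeration, and \emph{mark} the times at which it is visited. The marked set is stationary and nonempty, so it is almost surely unbounded in both directions.

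Let $t<t'$ be consecutive marks. The edges $e_t$ and $e_{t'}$ lie in one box. So does the edge from the tail of $e_{t'}$ to the head of $e_t$, and it has the same label. Using this edge in place of $e_t$ turns $e_t,\ldots,e_{t'-1}$ into a closed walk with the same sum of labels, which we call $\Sigma_t$. By stationarity,
\begin{align*}
\E\big[\Sigma_0\,;\,0\text{ is marked}\big]
&=\sum_{t\ge0}\E\big[\ell(e_t)\,;\,\text{the last mark in }(-\infty,t]\text{ is }0\big]\\
&=\sum_{t\ge0}\E\big[\ell(e_0)\,;\,\text{the last mark in }(-\infty,0]\text{ is }-t\big]=\E\,\ell(e_0)=0 .
\end{align*}
The same computation with $|\ell|$ shows absolute convergence.

\emph{The trade.} In finite dimensions, the mean of an integrable random vector lies in every convex set of full probability. So there are finitely many closed walks, with good vertices and with edges in boxes, whose label sums have a vanishing convex combination. The sums are integer vectors, so the weights can be replaced by nonnegative integers, not all zero.

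List the edges of each walk that many times, and flip the state at each. This is a trade. At each vertex, an incoming and an outgoing edge carry opposite states, which balances signals $1$ and $2$. The labels sum to zero, which balances the others.

It remains a trade if each occurrence of a vertex in a walk is moved within the intersection of the sides given by its two adjacent edges. These intersections have positive probability. So a large random grid contains a trade with positive probability, a contradiction.
\end{proof}

The remaining claims use Example~\ref{ex:veto} and a binary counterpart, the \emph{priority vote}. In the latter, each of three agents observes a uniform vote in $\{0,1\}$ and an independent uniform priority. The state is the vote with the highest priority.

\begin{lemma}\label{lem:chain}
Neither Example~\ref{ex:veto} nor the priority vote is optimal.
\end{lemma}
\begin{proof}
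Let $E_j=(1-\frac1{j+1},1-\frac1{j+2})$ for $j\ge0$. In each structure, we list disjoint product sets on which the state is constant, and assign to each a new state and a weight. The ratio of weight to probability will be bounded. On each set, switch to the new state with conditional probability equal to a small fixed multiple of this ratio. The result is a substitute different from $\omega$, provided that the weighted switches cancel within each factor.

For Example~\ref{ex:veto}, identify the states with $\Z_3$ and put $\sigma_j=(-1)^j$. Define the following sets of realizations for $j\ge0$ and $k\in\Z_3$.
\begin{itemize}
\item $X_*$: agent 1 has priority in $E_0$.
\item $Y_{j,k}$: agent 2 has priority in $E_{2j+1}$, and ranks $k+\sigma_j$ first and $k$ second.
\item $X_{j,k}$: agent 1 has priority in $E_{2j+2}$, and has the ranking $k,\,k+\sigma_j,\,k-\sigma_j$.
\end{itemize}
Use these switches:
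\[
\begin{array}{l|c|c|c}
\text{set}&\text{state}&\text{new state}&\text{weight}\\\hline
X_{j,k}\times Y_{j,k}&k&k+\sigma_j&2^{-j}\\
X_{j,k}\times Y_{j,k+\sigma_j}&k+\sigma_j&k-\sigma_j&2^{-j}\\
X_{j,k}\times Y_{j+1,k}&k-\sigma_j&k&2^{-j}\\
X_*\times Y_{0,k}&k+1&k&2
\end{array}
\]
Within $X_{j,k}$ and within $X_*$, the three switches form a cycle with equal weights. Within $Y_{j,k}$, there are two switches $k\to k+\sigma_j$ of weight $2^{-j}$, coming from $X_{j,k}$ and $X_{j,k-\sigma_j}$. There is one reverse switch of weight $2^{1-j}$, coming from $X_{j-1,k}$, or from $X_*$ if $j=0$. So everything cancels. The ratios of weight to probability are $O((j+1)^42^{-j})$, hence bounded.

For the priority vote, let $X_j$ be the set of realizations with priority in $E_j$ and vote $j\bmod2$. Flip the state with weight $2^{-j}$ on each of the three products of one copy of $X_{j+1}$ and two copies of $X_j$. Flip it with weight $2$ on $X_0^3$. Within each agent's $X_j$, each of the two states is flipped with total weight $2^{1-j}$. The ratios are $O((j+1)^62^{-j})$.
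\end{proof}

\begin{proof}[Proof of necessity in part (ii), and of part (iii)]
Both structures of Lemma~\ref{lem:chain} are given by scores with a large parameter $K$. Write $t$ for an agent's priority.

For $m\ge3$, use Example~\ref{ex:veto}. Agent~1 gives the scores $K^t,0,-K^t$ to the states $0,1,2$ in her order of ranking, and $-K^3$ to any further states. Agent~2 gives $K^t,0,-K^2$ in her order of ranking. For $m=2$ and $n\ge3$, use the priority vote, where each of three agents gives $K^t$ to her vote. All unspecified scores are zero, and any further signals are constant. At almost every profile, the state maximizes the total score for all large $K$.

Take a finitely valued structure on the frontier, with a score that has positive margins and does not depend on $K$. Independently for each $i$, with probability $\eta>0$, replace signal $i$ by the corresponding signal above, using disjoint sets of realizations. Each realization keeps its scores. At any profile, the difference between the total scores of two states is a finite linear combination of real powers of $K$, so its sign is eventually constant. Let the state be the smallest $k$ that maximizes the total score for all large $K$.

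This structure is trade-free. Indeed, on a finite grid, a large $K$ and a small extra score $-\varepsilon k$ give positive margins. The case $\eta=1$ covers Example~\ref{ex:veto} itself. The structure is not optimal, because the substitute from Lemma~\ref{lem:chain} can be used on the product event that all signals were replaced. Both properties survive correction of the prior. Only two signals take infinitely many values if $m\ge3$, and only three if $m=2$. This completes (ii).

As $\eta\to0$, these tuples converge to the finitely supported tuple we started from. Such tuples are dense in the closure of the frontier, by the proof of (i). So non-optimal tuples are dense in the closure.

Finally, $G_1$ depends only on the tuple. It is upper semicontinuous, because feasible tuples and distributions of martingale pairs form compact sets. Hence the frontier, which is $\bigcap_j\{G_1<1/j\}$, is a dense $G_\delta$ subset of its compact closure. If it were a countable union of closed sets, its complement in the closure would also be a dense $G_\delta$ set. This contradicts Baire's theorem.
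\end{proof}

\subsection{Proof of Corollary~\ref{cor:three}}

\begin{proof}
Let the third signal take values $z\in\{0,1\}$. By Theorem~\ref{thm:trade}(ii) and Lemma~\ref{lem:finite}, it suffices to find a score with positive margins on each finite grid. This is a version of the constant-threshold representation of \cite{SS}.

By monotonicity, there are decreasing homeomorphisms $\chi_z$ of $\R$ such that, on the grid, $y>\chi_z(x)$ where $f(x,y,z)=1$ and $y<\chi_z(x)$ elsewhere. Replacing $\chi_0$ by $\max(\chi_0,\chi_1)+\varepsilon$ for a small $\varepsilon$, we may assume that $\chi_0>\chi_1$. Then $\phi=\chi_0\circ\chi_1^{-1}$ is an increasing homeomorphism with $\phi(y)>y$ for all $y$. Map $[0,\phi(0)]$ linearly onto $[0,1]$, and extend this to an increasing homeomorphism $h$ of $\R$ by the rule $h\circ\phi=h+1$. The sum $h(y)-h(\chi_0(x))+z$ is positive where $f=1$ and negative where $f=0$.
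\end{proof}

\subsection{Proof of Proposition~\ref{prop:univ}}

\begin{proof}
\emph{Step 1.} We replace $Az>0$ by a system of inequalities
\begin{equation}\label{eq:quad}
h(\alpha)+h(\alpha')>h(\beta)+h(\beta')
\end{equation}
in an unknown function $h\colon\Z\to\R$, where the four integers are distinct and $\alpha+\alpha'=\beta+\beta'$.

Work first in an integer lattice with a basis vector $e_j$ for each column and $e_i'$ for each row of $A$. For row $i$, form a closed walk $P_0,P_1,\ldots$ from $P_0=e'_i$. It takes the steps $A_{ij}e_j$ for the nonzero entries of the row, and then the steps $A_{ij}(-e_j)$ in the same order. If step $t$ is $A_{ij}g$, where $g=\pm e_j$, impose
\[
A_{ij}\big(h(g)-h(0)\big)>h(P_t)-h(P_{t-1}).
\]
This has the form \eqref{eq:quad}. Each walk has distinct vertices, and it avoids $0$, all $\pm e_j$, and all other walks. So its inequalities can be solved for the values $h(P_t)$ exactly when their left sides have a positive sum. That sum is $\sum_jA_{ij}z_j$, where $z_j=h(e_j)+h(-e_j)-2h(0)$ is arbitrary. All points used have coordinates in $\{0,\pm1\}$. Reading these as digits in base $3$ maps the points injectively into $\Z$ and preserves the additive relations.

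\emph{Step 2.} The elements of $S_1$ are integer triples $v=(v_0,v_1,v_2)$ with sum zero, each declared \emph{high} or \emph{low}. For each inequality \eqref{eq:quad}, include the four triples whose first two coordinates are
\[
\text{low: }(\alpha,c),\ (\alpha',c+\beta-\alpha');\qquad\text{high: }(\beta,c),\ (\beta',c+\beta-\alpha').
\]
They have two values of $v_1$ and two values of $v_2$, each shared by one high and one low triple. Choose the integers $c$ so far apart that different inequalities share no such values.

The elements of $S_2$ are the pairs $(k,t)$, where $k\in\Z_3$ and $t$ is a value of $v_k$. Set $f(v,(k,t))=k$ if $v_k>t$, or if $v_k=t$ and $v$ is high. Otherwise set $f(v,(k,t))=k+1$.

The score of state $k+2$ at $(k,t)$ can be made arbitrarily negative. So a score with positive margins exists exactly when there are numbers $d_k(v)$ and $h_k(t)$, with $\sum_kd_k(v)=0$, such that $d_k(v)-h_k(t)$ is positive where $f=k$ and negative where $f=k+1$.

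We claim that this holds exactly when there are functions $h_k$ such that
\[
H(v)=h_0(v_0)+h_1(v_1)+h_2(v_2)
\]
is positive at low triples and negative at high ones. For necessity, take $t=v_k$ and sum over $k$. For sufficiency, take $d_k(v)=h_k(v_k)-H(v)/3+Kv_k$ and the thresholds $h_k(t)+Kt$, with $K$ large.

Among the four triples of one inequality, the sum of $H$ over the low triples minus its sum over the high ones is
\[
h_0(\alpha)+h_0(\alpha')-h_0(\beta)-h_0(\beta').
\]
The shared values of $v_1$ and $v_2$ join the four triples in a cycle. So $h_1$ and $h_2$ can give $H$ any four values consistent with this identity. The required signs are therefore attainable exactly when $h_0$ satisfies every inequality \eqref{eq:quad}. Lemma~\ref{lem:finite} and Theorem~\ref{thm:quant} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dom}}

\begin{proof}
A recommendation with belief distribution $\mu_2$ exists exactly when $(\mu_1,\mu_2)$ is feasible. Indeed, take a structure inducing this pair, and draw $s_2$ from its conditional distribution given $(\omega,q_1)$. The distribution of $s_2$ given $s_1$ then equals its distribution given $q_1$, which is constant.

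We claim that a dominant recommendation exists if and only if all conjugates of $\mu_1$ coincide. A dominant distribution dominates every conjugate, and so equals it by optimality. Conversely, if the conjugates coincide, then $\mu_1$ has only one optimal partner, by Theorem~\ref{thm:conj}(ii). Given a feasible $(\mu_1,\mu_2)$, use compactness to maximize $\int\sum_kq(k)^2\,\mathrm d\nu$ over feasible pairs $(\mu_1,\nu)$ with $\nu$ dominating $\mu_2$. The maximizer is optimal, since otherwise Step~3 in the proof of Theorem~\ref{thm:quant} would improve $\nu$ and keep $\mu_1$ fixed. So the unique optimal partner dominates $\mu_2$.

\emph{Sufficiency.} If $q$ is a vertex, then $T_q$ is constant. If $\Gamma=\{q\}$, then $r_{\mu_1}(b)$ is a fixed function of $T_q(b)$, whose distribution is $q$. If $\Gamma$ lies in the edge between $\delta_k$ and $\delta_l$, then $r_{\mu_1}(b)$ is a fixed function of the quantile of $b_k-b_l$, which is uniform. In each case, and also if $\Gamma$ is empty, the conjugate does not depend on $\rho$.

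\emph{Necessity.} We first show that every acyclic coupling of two beliefs $q,q'$ equals $\pi^\rho_{q,q'}$ for some noise $\rho$. Choose a numbering $d$ as in Lemma~\ref{lem:acyclic}. Draw $(k,l)$ from the coupling, and draw an independent $\xi$ uniformly from $[0,1]^\Omega$. Set
\[
b_j=\xi_j-2\big(d(j)-d(k)\big)\ \text{ for }j\in\{k,l\},\qquad b_j=\xi_j-10m\ \text{ otherwise}.
\]
The distribution of $b$ is a noise. The largest coordinate of $b$ is $k$, and that of $4d+b$ is $l$. So $T_q(b)=k$ and $T_{q'}(b)=l$. Together with \eqref{eq:arc} and Theorem~\ref{thm:conj}(iii), this also proves the description for two-valued attributes given after Theorem~\ref{thm:dom}.

Now suppose that all conjugates coincide, and let $q\ne q'$ lie in $\Gamma$. By Lemma~\ref{lem:pairs}, they have only one acyclic coupling. Put $I=\{k:q(k)>q'(k)\}$ and $J=\{k:q(k)<q'(k)\}$. Any coupling that keeps the mass $\min(q,q')$ on the diagonal and sends the rest from $I$ to $J$ is acyclic. There are several such couplings unless $I$ or $J$ is a singleton. By symmetry, assume that $I=\{k\}$.

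Since $q$ is not a vertex, there is a state $j\ne k$ with $q(j)>0$. The coupling puts positive mass on $(j,j)$. If $J$ contained a state $l\ne j$, we could move a little mass from $(k,l)$ and $(j,j)$ to $(k,j)$ and $(j,l)$. This would give a second acyclic coupling. So $J=\{j\}$ for every such $j$, and both $q$ and $q'$ are supported on $\{k,j\}$.

Thus any two points of $\Gamma$ lie on a common edge. A point that is not a vertex lies on at most one edge. So if $\Gamma$ has two or more points, one edge contains them all.
\end{proof}

\end{document}
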